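\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Variance of Hecke eigenvalues in arithmetic progressions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Montaigu's asymptotic formula for the variance in arithmetic progressions of the Hecke eigenvalues of a cusp form for $\SL_2(\Z)$, with a smaller error term. The proof compares three smoothings of the sum and applies a single consequence of Voronoi's formula twice. It uses no moment of $L$-functions and quotes no estimate for shifted convolution sums.
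\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Variances in arithmetic progressions}

The Barban--Davenport--Halberstam theorem bounds the mean square, over moduli and residue classes, of the error in the prime number theorem for progressions (see \cite[Chapter 29]{Davenport}). Motohashi \cite{Motohashi} evaluated the corresponding mean square for the divisor function. For the Hecke eigenvalues $a(n)$ of a fixed cusp form, one can dispense with the average over the modulus and study
\begin{equation*}
A(X,q)=\sum_{b=1}^{q}\Bigg|\sum_{\substack{n\leq X\\ n\equiv b\,[q]}}a(n)\Bigg|^2 .
\end{equation*}
Smoothed versions of this quantity are evaluated by Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} for prime moduli, and by Sun and Zhang \cite{SunZhang} in higher rank, on average over the modulus. We are concerned with the sharp cutoff $n\leq X$ and a single arbitrary modulus.

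\subsection{Statement of the main result}

Fix a primitive holomorphic cusp form
\begin{equation*}
f(z)=\sum_{n\geq1}a(n)n^{\frac{k-1}{2}}e(nz)
\end{equation*}
of weight $k$ for $\SL_2(\Z)$. Thus $k\geq12$ is even and the $a(n)$ are real. Let $c$ be the residue at $s=1$ of $L(f\otimes f,s)=\sum_{n\geq 1}a(n)^2n^{-s}$, and let $g(q)=\sum_{r\mid q}\phi(r)/r$.

The bound $A(X,q)\ll X^{1+\eps}$ is due to Blomer \cite{Blomer}. For $X^{1/2}<q<X$, it was refined to an asymptotic formula in two steps.
\begin{itemize}
\item Lau and Zhao \cite{LauZhao} obtained
\begin{equation*}
A(X,q)=cX+O\left(q^{-\frac12}X^{\frac54}g(q)+q^{\frac16}X^{\frac56}\tau(q)\right).
\end{equation*}
\item Montaigu \cite[Theorem 1.1]{Montaigu} obtained
\begin{equation}\label{montaigu}
A(X,q)=cX+O\left(q^{-1}X^{\frac32}g(q)+q^{\frac{5}{54}}X^{\frac{47}{54}+\eps}+q^{\frac12}X^{\frac12}\right).
\end{equation}
\end{itemize}
Both papers also treat the divisor function, which we do not consider. Our purpose is to give a simpler proof of \eqref{montaigu}. It yields the following stronger statement.

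\begin{thm}\label{main}
For $X^{1/2}<q<X$ and every $\eps>0$,
\begin{equation*}
A(X,q)=cX+O_{f,\eps}\left(q^{-1}X^{\frac32}g(q)+X^{\eps}\min\left(q^{\frac13}X^{\frac23},\,X^{\frac{18}{19}}\right)\right).
\end{equation*}
\end{thm}

\begin{remark}
Theorem \ref{main} implies \eqref{montaigu} in the whole range, because
\begin{equation*}
\min\left(q^{\frac13}X^{\frac23},X^{\frac{18}{19}}\right)\leq\left(q^{\frac13}X^{\frac23}\right)^{\frac{5}{18}}\left(X^{\frac{18}{19}}\right)^{\frac{13}{18}}=q^{\frac{5}{54}}X^{\frac{47}{54}-\frac{1}{1026}}.
\end{equation*}
The term $q^{1/2}X^{1/2}$ has disappeared, so a power of $X$ is saved even when $q$ is close to $X$.
\end{remark}

\begin{remark}
The first entry of the minimum already gives \eqref{montaigu} for $q\leq X^{11/13}$. Its proof needs neither Weil's bound nor Section \ref{shifted}.
\end{remark}

\subsection{Outline of the proof}

We view $A(X,q)$ as the value of a positive semidefinite quadratic form $Q$ at the indicator function of $[0,X]$. Let $w_H$ be this function smoothed at scale $H$. Lau and Zhao evaluate $Q(w_H)$ by Voronoi's formula modulo the divisors of $q$, and bound the off-diagonal dual terms by $qX^{1+\eps}/H$. Montaigu finds cancellation among these terms by adapting a theorem of Duke, Friedlander and Iwaniec \cite{DFI}. He handles the diagonal by a double Mellin integral and a mean value estimate for the symmetric square $L$-function.

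We keep the weights and the Voronoi step of \cite{LauZhao}, but look for no cancellation among the dual terms. The main point is to evaluate the \emph{bilinear} form $Q(w_H,w_K)$. Its off-diagonal part is trivially $O(qX^{1+\eps}/\sqrt{HK})$, so one weight may be very sharp if the other is smooth. Using the three scales
\begin{equation*}
q,\qquad q^{\frac23}X^{\frac13},\qquad q^{\frac13}X^{\frac23},
\end{equation*}
we then recover $Q(w_q)$ by polarization, at a cost of $q^{1/3}X^{2/3+\eps}$. For the diagonal we move to the critical line, as Montaigu does. However, we first integrate by parts twice, after which the convexity bound is enough.

For $q\geq X^{16/19}$ we simply open the square, since only $O(X/q)$ shifts occur. We bound each shifted sum by the $\delta$-symbol argument of \cite{DFI} (see also \cite[Appendix B]{KMV} for cusp forms), after a dyadic decomposition towards the ends of the interval. No novelty is claimed for this method, and spectral theory is known to do better for such sums \cite{Jutila}. We give the argument in full, as it is a short second application of the same Voronoi estimate.

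Section \ref{prelim} collects the classical results we use and proves that estimate. Theorem \ref{main} is proved in Section \ref{proof}.

\bigbreak\noindent
\textbf{Notations}: We write $e(x)=e^{2\pi ix}$, and $m,n,d,r$ are positive integers. The Kloosterman sum is $S(h,l;r)=\sum^{*}_{b\,(r)}e((hb+l\bar b)/r)$, the star restricting to $(b,r)=1$. The Ramanujan sum is $c_r(l)=S(0,l;r)$. The norm $\|\cdot\|_1$ is taken for Lebesgue measure. The small number $\eps>0$ may change from line to line. Implied constants may depend on $f$, on $\eps$ and on the order of a derivative.

\section{Preliminaries}\label{prelim}

\subsection{Classical tools}

We use the estimates of Deligne \cite{Deligne} and of Rankin and Selberg \cite{Rankin,Selberg}:
\begin{equation}\label{DRS}
a(n)\ll n^{\eps},\qquad \sum_{n\leq x}a(n)^2=cx+O(x^{\frac35}).
\end{equation}
We also use the standard relations
\begin{equation}\label{expsums}
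\sum_{r\mid d}c_r(l)=d\,\mathbf 1_{d\mid l},\qquad |c_r(l)|\leq(l,r),\qquad |S(h,l;r)|\leq\tau(r)(h,r)^{\frac12}r^{\frac12},
\end{equation}
the last of which is Weil's bound \cite[Corollary 11.12]{IK}.

By Rankin--Selberg theory, $\zeta(2s)L(f\otimes f,s)$ is holomorphic for $\sigma=\Re s>0$ apart from a simple pole at $s=1$. It satisfies the convexity bound $O(|t|^{\max(0,2-2\sigma)+\eps})$ for $s=\sigma+it$, $|t|\geq1$ (see \cite[Chapter 5]{IK}). On $\sigma\geq1$, the function $\zeta$ has no zero, and $1/\zeta(s)$ and $\zeta'(s)$ are $O(|t|^{\eps})$ for $|t|\geq1$ (see \cite[Chapter III]{Titchmarsh}). Hence $s=1$ is the only pole of $L(f\otimes f,s)$ in $\sigma\geq\frac12$ and, using Cauchy's formula for the derivative,
\begin{equation}\label{convexity}
L(f\otimes f,s),\ L'(f\otimes f,s)\ll|t|^{1+\eps}\qquad(\sigma\geq\tfrac12,\ |t|\geq2).
\end{equation}
The following consequence will produce the main term.

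\begin{lemma}\label{diagonal}
Let $F$ be smooth on $[0,\infty)$, with $F$, $F'$ and $F''$ of rapid decay. For every $Y>0$,
\begin{equation*}
\sum_{n\geq1}a(n)^2F\left(\frac nY\right)=cY\int_0^\infty F(\xi)\dd\xi+O\left(Y^{\frac12}\sup_{\xi>0}\xi^{\frac52}|F''(\xi)|\right).
\end{equation*}
\end{lemma}

\begin{proof}
Let $E(x)=\sum_{n\leq x}a(n)^2(x-n)-cx^2/2$. Two integrations by parts give
\begin{equation*}
\sum_{n\geq1}a(n)^2F\left(\frac nY\right)-cY\int_0^\infty F(\xi)\dd\xi=Y^{-2}\int_0^\infty E(x)F''\left(\frac xY\right)\dd x .
\end{equation*}
It is therefore enough to show that $\int_0^\infty|E(x)|x^{-5/2}\dd x$ is finite, that is, that $E^*(u)=e^{-3u/2}E(e^u)$ is integrable on $\R$. In Perron's formula
\begin{equation*}
\sum_{n\leq x}a(n)^2(x-n)=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}L(f\otimes f,s)\frac{x^{s+1}}{s(s+1)}\dd s,
\end{equation*}
move the contour to $\sigma=\frac12$. The pole contributes $cx^2/2$, and the integrals on the horizontal segments tend to $0$ by \eqref{convexity}. Thus
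\begin{equation*}
E^*(u)=\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^{T}M(t)e^{itu}\dd t,\qquad M(t)=\frac{L(f\otimes f,\frac12+it)}{(\frac12+it)(\frac32+it)}.
\end{equation*}
By \eqref{convexity}, both $M$ and $M'$ are $O((1+|t|)^{-1+\eps})$, so they belong to $L^2(\R)$. Plancherel's theorem gives $(1+|u|)E^*(u)\in L^2(\R)$, and then $E^*\in L^1(\R)$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Voronoi summation formula}

For $w$ smooth with compact support in $(0,\infty)$, put
\begin{equation*}
\wt w(\xi)=2\pi\int_0^\infty w(x)J_{k-1}\left(4\pi\sqrt{x\xi}\right)\dd x .
\end{equation*}
Voronoi's formula \cite[Theorem A.4]{KMV} states that for $(b,r)=1$,
\begin{equation}\label{voronoi}
\sum_{n\geq1}a(n)e\left(\frac{bn}{r}\right)w(n)=\frac{i^k}{r}\sum_{n\geq1}a(n)e\left(-\frac{\bar bn}{r}\right)\wt w\left(\frac{n}{r^2}\right).
\end{equation}
By Hankel's inversion theorem \cite[\S14.4]{Watson}, the map $w\mapsto\wt w$ is its own inverse. As its kernel is symmetric, any two such functions $v,w$ satisfy
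\begin{equation}\label{parseval}
\int_0^\infty\wt v(\xi)\wt w(\xi)\dd\xi=\int_0^\infty v(x)w(x)\dd x .
\end{equation}
Recall that $J_\nu(z)\ll_\nu z^{-1/2}$ for $z>0$, $\nu\geq0$, and that $(z^{\nu+1}J_{\nu+1}(z))'=z^{\nu+1}J_\nu(z)$. Introduce the operator
\begin{equation*}
Dw(x)=x^{\frac{k-1}2}\left(x^{-\frac{k-1}2}w(x)\right)'=w'(x)-\frac{k-1}{2x}w(x).
\end{equation*}
Integrating by parts $j$ times, we get
\begin{equation}\label{parts}
\wt w(\xi)=\frac{2\pi}{(-2\pi)^{j}}\int_0^\infty D^jw(x)\left(\frac x\xi\right)^{\frac j2}J_{k-1+j}\left(4\pi\sqrt{x\xi}\right)\dd x .
\end{equation}
In particular, $\wt w$ and its derivatives decay rapidly at infinity.

For a function $\Phi(x,y)$, we denote by $\wt\Phi$ its transform in both variables. The next proposition accounts for all the off-diagonal terms in this paper.

\begin{proposition}\label{key}
Let $X,U,V\geq1$ and $B>0$. Let $\Phi$ be smooth with compact support in $(0,X)^2$, and assume that
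\begin{equation*}
\|D_x^iD_y^j\Phi\|_1\leq BU^{1-i}V^{1-j}\qquad(i,j\in\{1,2\}).
\end{equation*}
For $h\in\Z$, let $\Sigma_r(h)=\sum_{m,n}a(m)a(n)c_r(m-n-h)\Phi(m,n)$. Then
\begin{align}
\Sigma_r(0)&=\frac{\phi(r)}{r^2}\sum_{n\geq1}a(n)^2\,\wt\Phi\left(\frac n{r^2},\frac n{r^2}\right)+O\left(\frac{Br^2X}{\sqrt{UV}}(rX)^{\eps}\right),\label{key0}\\
\Sigma_r(h)&\ll(h,r)^{\frac12}\,\frac{Br^{\frac52}X}{\sqrt{UV}}(rX)^{\eps}.\label{keyh}
\end{align}
\end{proposition}

\begin{proof}
Open the Ramanujan sum and apply \eqref{voronoi} in $m$ and in $n$. This gives
\begin{equation}\label{dual}
\Sigma_r(h)=\sum_{m,n}S(h,m-n;r)\,\alpha(m,n),\qquad \alpha(m,n)=\frac{a(m)a(n)}{r^2}\,\wt\Phi\left(\frac m{r^2},\frac n{r^2}\right).
\end{equation}
By \eqref{parts} and the bound $J_\nu(z)\ll z^{-1/2}$, we have for $i,j\in\{1,2\}$
\begin{equation*}
\wt\Phi(\xi,\eta)\ll\frac{BX^{\frac12}}{(\xi\eta)^{\frac34}}\left(\frac{X}{U^2\xi}\right)^{\frac{i-1}2}\left(\frac{X}{V^2\eta}\right)^{\frac{j-1}2}.
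\end{equation*}
Choose the best $i$ and $j$, and use $\min(1,z^{1/2})\leq z^{1/4+\eps}$, valid for $z>0$ and $0<\eps\leq\frac14$. We obtain $\wt\Phi(\xi,\eta)\ll BX^{1+2\eps}(UV)^{-1/2}(\xi\eta)^{-1-\eps}$. By Deligne's bound,
\begin{equation*}
\alpha(m,n)\ll\frac{Br^{2+4\eps}X^{1+2\eps}}{\sqrt{UV}}\,(mn)^{-1-\frac\eps2}.
\end{equation*}
Inserting this and Weil's bound in \eqref{dual} proves \eqref{keyh}. When $h=0$, the terms $m=n$ form the main term of \eqref{key0}. For the other terms, put $l=|m-n|\leq\max(m,n)$ and note that
\begin{equation*}
\sum_{m\neq n}\frac{|c_r(m-n)|}{(mn)^{1+\frac\eps2}}\leq2\sum_{n\geq1}\frac1{n^{1+\frac\eps2}}\sum_{l\geq1}\frac{(l,r)}{l^{1+\frac\eps2}}\ll\tau(r).\qedhere
\end{equation*}
\end{proof}

\section{Variance of Hecke eigenvalues in arithmetic progressions}\label{proof}

From now on $X^{1/2}<q<X$. For real functions $u,v$ supported in $[0,X]$, define
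\begin{equation*}
Q(u,v)=\sum_{m\equiv n\,[q]}a(m)a(n)u(m)v(n),\qquad Q(u)=Q(u,u)=\sum_{b=1}^q\Bigg|\sum_{n\equiv b\,[q]}a(n)u(n)\Bigg|^2 .
\end{equation*}
This form is symmetric and positive semidefinite, and $A(X,q)=Q(\mathbf 1_{[0,X]})$.

\subsection{Smoothing the cutoff}

Fix a smooth function $\rho:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $1\leq H\leq X$, let
\begin{equation*}
w_H(x)=\rho\left(\frac xH\right)\rho\left(\frac{X-x}{H}\right).
\end{equation*}
This function is supported in $[H/4,X-H/4]$, equals $1$ on $[H/2,X-H/2]$, and satisfies $w_H^{(j)}\ll H^{-j}$. Consequently
\begin{equation}\label{norms}
\|w_H'\|_1\ll1,\qquad\|Dw_H\|_1\ll\log 2X,\qquad\|D^2w_H\|_1\ll H^{-1}.
\end{equation}

\begin{lemma}\label{edge}
Let $1\leq H\leq X$.
\begin{enumerate}
\item If $|v|\leq1$ and $v$ is supported in $[0,H]\cup[X-H,X]$, then $Q(v)\ll(H+H^2/q)X^{\eps}$.
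\item If $H\leq q$ and $Q(w_H)\ll X^{1+\eps}$, then $A(X,q)=Q(w_H)+O(H^{1/2}X^{1/2+\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, there are $O(H)$ choices of $m$ and then $O(1+H/q)$ choices of $n$, and each term is $O(X^\eps)$. For the second, take $v=\mathbf 1_{[0,X]}-w_H$, so that $Q(v)\ll HX^\eps$. The Cauchy--Schwarz inequality gives $|A(X,q)-Q(w_H)|\leq2\sqrt{Q(w_H)Q(v)}+Q(v)$.
\end{proof}

\subsection{Main term}

In this subsection we evaluate $Q$ on a pair of weights with different scales.

\begin{proposition}\label{mixed}
For $1\leq H,K\leq X$,
\begin{equation*}
Q(w_H,w_K)=cX+O\left(q^{-1}X^{\frac32}g(q)+H+K+\frac{qX^{1+\eps}}{\sqrt{HK}}\right).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{norms}, Proposition \ref{key} applies to $\Phi(x,y)=w_H(x)w_K(y)$ with $U=H$, $V=K$ and $B\ll(\log2X)^2$. Put $F=\wt w_H\wt w_K$. The first relation of \eqref{expsums} and \eqref{key0} give
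\begin{equation}\label{split}
Q(w_H,w_K)=\frac1q\sum_{r\mid q}\Sigma_r(0)=\frac1q\sum_{r\mid q}\frac{\phi(r)}{r^2}\sum_{n\geq1}a(n)^2F\left(\frac n{r^2}\right)+O\left(\frac{qX^{1+\eps}}{\sqrt{HK}}\right).
\end{equation}

The function $F(\xi)$ is $\xi^{k-1}$ times an entire function, and it decays rapidly together with its derivatives. To bound $F''$, write the case $j=1$ of \eqref{parts} as
\begin{equation*}
\wt w_H(\xi)=-\int_0^\infty xDw_H(x)\,G(x\xi)\dd x,\qquad G(t)=t^{-\frac12}J_k\left(4\pi\sqrt t\right).
\end{equation*}
We have $G^{(j)}(t)\ll t^{-3/4-j/2}$ for $0\leq j\leq2$ and $t>0$. Indeed, these derivatives are bounded for $t\leq1$, and for $t\geq1$ one uses $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ and $J_\nu(z)\ll z^{-1/2}$. Differentiating under the integral sign, we find for $0\leq j\leq2$
\begin{equation*}
\wt w_H^{(j)}(\xi)\ll\xi^{-\frac34-\frac j2}\int_0^X\left(|w_H'(x)|+\frac1x\right)x^{\frac14+\frac j2}\dd x\ll X^{\frac14+\frac j2}\xi^{-\frac34-\frac j2}.
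\end{equation*}
The same holds for $w_K$, so $F''(\xi)\ll X^{3/2}\xi^{-5/2}$ uniformly in $H$ and $K$. Moreover $\int F=\int w_Hw_K=X+O(H+K)$ by \eqref{parseval}. Lemma \ref{diagonal} with $Y=r^2$ now yields
\begin{equation*}
\sum_{n\geq1}a(n)^2F\left(\frac n{r^2}\right)=cr^2X+O\left(r^2(H+K)+rX^{\frac32}\right).
\end{equation*}
Substituting in \eqref{split} and using $\sum_{r\mid q}\phi(r)=q$ completes the proof.
\end{proof}

\subsection{Error term for large moduli}\label{shifted}

For large $q$ we shall expand $Q(w_H)$ directly, and use the following bound on each shift.

\begin{proposition}\label{scs}
For $1\leq H\leq X$ and every integer $h$ with $0<|h|\leq X$,
\begin{equation*}
\sum_{m-n=h}a(m)a(n)w_H(m)w_H(n)\ll X^{1+\eps}H^{-\frac14}.
\end{equation*}
\end{proposition}

\begin{proof}
Set $w_K=0$ for $K>X$. Then $w_H(x)w_H(y)$ is the sum of the functions
\begin{equation*}
\Psi_K(x,y)=w_K(x)w_K(y)-w_{2K}(x)w_{2K}(y)
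\end{equation*}
over $K\in\{H,2H,4H,\dots\}$ with $K\leq X$. It suffices to show that $\Psi_K$ contributes $O(X^{1+\eps}K^{-1/4})$. The function $\Psi_K$ is supported in $[K/4,X-K/4]^2$, and its partial derivatives of order $j$ are $O(K^{-j})$. It vanishes when $x$ and $y$ both lie in the (possibly empty) interval $[K,X-K]$. So its support meets each line $x-y=\text{constant}$ in a set of length $O(K)$.

We detect $m-n=h$ as in \cite{DFI}. Let $C=K^{1/2}$. Choose a smooth function $\omega$ supported in $[C/2,3C]$, with $\sum_{d\geq1}\omega(d)=1$ and $\omega^{(j)}\ll C^{-1-j}$. For $l\in\Z$, the sum $\sum_{d\mid l}(\omega(d)-\omega(|l|/d))$ equals $1$ if $l=0$. Otherwise it vanishes, by the symmetry $d\leftrightarrow|l|/d$. Put
\begin{equation*}
\Delta_d(t)=\frac1d\left(\omega(d)-\omega\left(\frac{|t|}{d}\right)\right)\left(1-\rho\left(\frac{|t|}{K}\right)\right).
\end{equation*}
This is a smooth function supported in $|t|\leq K/2$, and it is identically zero for $d>3C$. By \eqref{expsums},
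\begin{equation}\label{delta}
\mathbf 1_{l=0}=\sum_{d\leq3C}\sum_{r\mid d}c_r(l)\Delta_d(l).
\end{equation}

Fix $d\leq3C$ and let $T=dC$, so that $1\leq T\leq3K$. We have $\omega(d)/d\ll K^{-1}$, while $t\mapsto\omega(|t|/d)/d$ is supported in $|t|\leq3T$ and has $j$th derivative $O(T^{-1-j})$. Hence $\|\Delta_d^{(j)}\|_1\ll T^{-j}$ for every $j\geq0$. Now take
\begin{equation*}
\Phi(x,y)=\Psi_K(x,y)\Delta_d(x-y-h).
\end{equation*}
On its support, $1/x$ and $1/y$ are $O(1/K)$. We use Leibniz's rule and integrate first along the lines $x-y=\text{constant}$, which gives
\begin{equation*}
\|D_x^iD_y^j\Phi\|_1\ll K\sum_{\nu=0}^{i+j}K^{\nu-i-j}\|\Delta_d^{(\nu)}\|_1\ll KT^{-i-j}.
\end{equation*}
Thus Proposition \ref{key} applies with $U=V=T$ and $B\ll KT^{-2}$. For $r\mid d$, the bound \eqref{keyh} reads
\begin{equation*}
\Sigma_r(h)\ll(h,r)^{\frac12}r^{\frac52}KT^{-3}X^{1+\eps}\leq\frac{(h,d)^{\frac12}}{d^{\frac12}C}X^{1+\eps}.
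\end{equation*}
By \eqref{delta} with $l=m-n-h$ and the divisor bound, we conclude that
\begin{equation*}
\sum_{m-n=h}a(m)a(n)\Psi_K(m,n)\ll\frac{X^{1+\eps}}{C}\sum_{d\leq3C}\frac{(h,d)^{\frac12}}{d^{\frac12}}\ll\frac{\tau(|h|)X^{1+\eps}}{C^{\frac12}}\ll X^{1+\eps}K^{-\frac14}.\qedhere
\end{equation*}
\end{proof}

\subsection{Final computations}

\begin{proof}[Proof of Theorem \ref{main}]
We first obtain the error term
\begin{equation*}
R=q^{-1}X^{\frac32}g(q)+q^{\frac13}X^{\frac23+\eps}.
\end{equation*}
Let $u_i=w_{H_i}$, where
\begin{equation*}
H_1=q,\qquad H_2=q^{\frac23}X^{\frac13},\qquad H_3=q^{\frac13}X^{\frac23}.
\end{equation*}
These scales satisfy $H_1H_3=H_2^2$ and $qX/H_2=H_2^2/q=H_3$. Proposition \ref{mixed} therefore gives
\begin{equation}\label{pairs}
Q(u_i,u_j)=cX+O(R)\qquad\text{whenever }i+j\geq4 .
\end{equation}
When $Q(u_2-u_3)$ is expanded, the main terms cancel, so $Q(u_2-u_3)\ll R$. The first part of Lemma \ref{edge} with $H=H_2$ gives $Q(u_1-u_2)\ll R$. By positivity,
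\begin{equation*}
0\leq Q(u_1-u_3)\leq2Q(u_1-u_2)+2Q(u_2-u_3)\ll R .
\end{equation*}
Using \eqref{pairs} again, we get
\begin{equation*}
Q(u_1)=2Q(u_1,u_3)-Q(u_3)+Q(u_1-u_3)=cX+O(R).
\end{equation*}
Since $g(q)\leq\tau(q)$ and $q>X^{1/2}$, we have $R\ll X^{1+\eps}$, and the second part of Lemma \ref{edge} applies with $H=q$. As $q^{1/2}X^{1/2}\leq q^{1/3}X^{2/3}$, it follows that $A(X,q)=cX+O(R)$. This proves the theorem for $q\leq X^{16/19}$, which is the range where $q^{1/3}X^{2/3}\leq X^{18/19}$.

Assume now that $q>X^{16/19}$, and take $H=X^{16/19}$. In $Q(w_H)$, we evaluate the terms $m=n$ by \eqref{DRS}. We apply Proposition \ref{scs} to each of the $O(X/q)$ nonzero values of $m-n$. This gives
\begin{equation*}
Q(w_H)=cX+O\left(X^{\frac35}+HX^{\eps}+q^{-1}X^{2+\eps}H^{-\frac14}\right)=cX+O\left(X^{\frac{18}{19}+\eps}\right).
\end{equation*}
By Lemma \ref{edge}, $A(X,q)$ differs from $Q(w_H)$ by $O(X^{35/38+\eps})$. Since $\frac{35}{38}<\frac{18}{19}$, the theorem follows.
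\end{proof}

\end{document}
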